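\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[a4paper,margin=1.25in]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{\mathbb A}
\newcommand{\OO}{\mathbb O}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\kb}{\overline k}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cF}{\mathcal F}
\newcommand{\cI}{\mathcal I}
\newcommand{\cA}{\mathcal A}
\newcommand{\sH}{\mathscr H}
\newcommand{\sP}{\mathscr P}
\newcommand{\fm}{\mathfrak m}
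\newcommand{\Sht}{\mathrm{Sht}}
\newcommand{\Bun}{\mathrm{Bun}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\Div}{\mathrm{Div}}
\newcommand{\Eis}{\mathrm{Eis}}
\newcommand{\AL}{\mathrm{AL}}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\length}{length}
\DeclareMathOperator{\diag}{diag}

\title[A direct proof of the Gross--Kohnen--Zagier type formula]{A direct proof of the Gross--Kohnen--Zagier type formula for shtukas with Iwahori level}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
I give a short proof of Hao Li's formula, which expresses the intersection of the Heegner--Drinfeld cycles of two different double covers as a derivative of a product of toric periods. One cycle meets every Hecke translate of the other in a finite scheme, and I compute its length by adjoining roots of polynomials. No Hitchin fibration, perverse sheaf or Lefschetz formula enters the computation.
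\end{abstract}
\maketitle

\section{Introduction}

Yun and Zhang \cite{YZ1,YZ2} related higher derivatives of $L$-functions of $PGL_2$ to self-intersections of Heegner--Drinfeld cycles on moduli of shtukas. Howard and Shnidman \cite{HS} intersected the cycles of two different double covers and obtained a function field analogue of the formula of Gross, Kohnen and Zagier \cite{GKZ}. Hao Li \cite{Li} extended their result to Iwahori level. Both proofs inherit machinery that was built for self-intersections. In this paper I show that for two different covers the intersection can be computed by hand.

Let $k=\mathbb F_q$ with $q$ odd. Let $X$ be a smooth projective geometrically connected curve over $k$, with function field $F$, adeles $\A$ and integral adeles $\OO$. Let $\nu_i:Y_i\to X$, $i=1,2$, be nonisomorphic, geometrically connected, \'etale double covers, and put $Y=Y_1\times_XY_2$. The group $\mathrm{Aut}(Y/X)$ has three involutions $\tau_1,\tau_2,\tau_3$. Their quotient maps are $p_i:Y\to Y_i$, where $\nu_3:Y_3\to X$ is a third double cover. Write $K_3$ for the function field of $Y_3$ and $\sigma$ for its involution. For a closed point $w$ of $Y_3$ put $\eta(w)=1$ if $w$ splits in $Y$ and $\eta(w)=-1$ otherwise. This extends to a character of divisors, and to a character of $[T_3]=T_3(F)\backslash T_3(\A)$, where $T_3=\mathrm{Res}_{K_3/F}\mathbb G_m/\mathbb G_m$.

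The level is a finite set $\Sigma=\Sigma_f\sqcup\Sigma_\infty$ of closed points of $X$, of total degree $N$. The points of $\Sigma_f$ split in both $Y_1$ and $Y_2$, and those of $\Sigma_\infty$ are inert in both. Fix an integer $r\geq0$ with $r\equiv\#\Sigma_\infty\pmod 2$. Fix signs $\mu_1,\dots,\mu_r$ and $(\mu_x)_{x\in\Sigma}$, and a point $v_x\in Y(\kb)$ above each $x\in\Sigma$. Put $\xi=(v_x)_{x\in\Sigma_\infty}$. Each $x\in\Sigma$ splits in $Y_3$. Let $w_x$ be the closed point of $Y_3$ below $v_x$, and put
\[
W=\sum_{x\in\Sigma}w_x,\qquad W'=\sigma W .
\]

Let $G=PGL_2$. These data determine a $2r$-dimensional stack $\Sht_G=\Sht_G^r(\Sigma;\xi)$ over $\kb$ and two Heegner--Drinfeld classes
\[
Z_1,Z_2\in V=H_c^{2r}(\Sht_G,\overline\Q_\ell),
\]
which are recalled in Section 2. I trivialize Tate twists and fix an isomorphism $\overline\Q_\ell\cong\C$. The cup product on $V$ is written $(\ ,\ )$.

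Let $U=G(\OO^\Sigma)\times\prod_{x\in\Sigma}\mathrm{Iw}_x$ be the stabilizer of the lattice chain $\OO^2\supset\OO\oplus\OO(-\Sigma)$, and let $A\subset G$ be the diagonal torus. Give $U$, $A(\OO)$ and $T_3(\OO)$ volume $1$. A $U$-invariant cusp form $\phi$ is a function on rank two bundles with Iwahori level structure. For $t\in T_3(\A)$, let $\phi_3(t)$ be its value at
\begin{equation}\label{flag3}
\nu_{3*}\cL\supset\nu_{3*}\cL(-W'),\qquad \cL=\cO_{Y_3}(-\dv t).
\end{equation}
With $|\diag(t_1,t_2)|=|t_1/t_2|$, the two periods are
\[
\sP_0(\phi,s)=\int_{[A]}\phi(t_0)|t_0|^{2s}\,dt_0,\qquad
\sP_{3,\eta}(\phi_3)=\int_{[T_3]}\phi_3(t)\eta(t)\,dt .
\]

\begin{theorem}\label{main}
Let $\pi$ be a cuspidal automorphic representation of $G(\A)$ with $\pi^U\neq0$, and let $Z_{i,\pi}$ be the $\pi$-component of $Z_i$. Then
\[
(Z_{1,\pi},Z_{2,\pi})=(-\log q)^{-r}\Big(\frac d{ds}\Big)^r\Big|_{s=0}
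\Big(q^{Ns}\sum_\phi\frac{\sP_0(\phi,s)\,\sP_{3,\eta}(\overline{\phi_3})}{\langle\phi,\phi\rangle}\Big),
\]
where $\phi$ runs through a basis of $\pi^U$ that is orthogonal for the Petersson product.
\end{theorem}

When $\pi$ has level exactly $\Sigma$, the sum has one term and this is \cite[Theorem 1.1]{Li}, normalized as in the next remark. When $\Sigma=\varnothing$ it is the formula of \cite[Theorem A]{HS}.

\begin{remark}\label{sign}
The exponent $2s$ and the chain \eqref{flag3} are those of \cite[\S\S5.2--5.3]{Li}. The constant printed there is $(\log q)^{-r}$. For odd $r$ these conventions require $(-\log q)^{-r}$, as in \cite[Theorem 1.2]{YZ2}; see Remark \ref{example}. The printed constant is correct if \eqref{flag3} is replaced by $\nu_{3*}\cL(W')\supset\nu_{3*}\cL$, because this multiplies $\sP_{3,\eta}$ by $\eta(W')=(-1)^{\#\Sigma_\infty}=(-1)^r$.
\end{remark}

Theorem \ref{main} comes from an explicit formula. For an effective divisor $D$ on $X-\Sigma$, let $h_D$ be the usual Hecke operator, and put
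\[
E_a=\dv a+\nu_3^*D-W',\qquad
\cA_D=\{a\in K_3:\ \Tr_{K_3/F}a=1,\ E_a\geq0\}.
\]
The set $\cA_D$ lies in a Riemann--Roch space, so it is finite.

\begin{theorem}\label{explicit}
For every effective divisor $D$ on $X-\Sigma$, the two cycles meet through the correspondence $h_D$ in a finite scheme $\cI_D$, and
\[
(Z_1,h_D*Z_2)=\length\cI_D=\sum_{a\in\cA_D}\ \sum_{0\leq M\leq E_a}\eta(M)\,(\deg E_a-2\deg M)^r .
\]
Here $M$ runs through divisors on $Y_3$ defined over $k$.
\end{theorem}

\begin{corollary}\label{disjoint}
If $2\deg D<N$, then $\cI_D$ is empty. In particular, if $\Sigma\neq\varnothing$, the two cycles are disjoint and $(Z_1,Z_2)=0$.
\end{corollary}

The vanishing of $(Z_1,Z_2)$ is \cite[Theorem 1.3]{Li}, where it is obtained from orbital integrals.

The proofs in \cite{HS,Li} move the intersection to a Hitchin type space by commuting refined Gysin maps, and then apply a Lefschetz formula for correspondences. They identify two complexes on the Hitchin base by perverse continuation. This works when $\deg D$ is large, and a density argument gives the remaining Hecke operators. The extension of the Yun--Zhang formula to deeper level in \cite{Bi} also goes through Hitchin type fibrations, and \cite{LW,Wa} develop a categorical approach to formulas of this kind. Here all of those steps are replaced by the length computation in Proposition \ref{local}, which holds for every $D$. The analytic side needs no regularization and no spectral expansion of the kernel. From \cite{YZ2} I take the basic geometry of the stacks and the decomposition of $V$, which are needed to state Theorem \ref{main}. They are listed in Section \ref{quoted}. No result of \cite{HS} or \cite{Li} is used.

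Several ideas are borrowed. The invariant $a$, the passage from maps of bundles to divisors on $Y$, and the operation of moving one point of a divisor to its conjugate come from \cite{YZ1,HS}. The shift of these divisors by the level comes from \cite{Li}. Shnidman \cite{Sh} observed that this operation is the element $e+f$ of $\mathfrak{sl}_2$. Adding up local lengths over elements of a third quadratic field is the method of \cite{GZ,GKZ}. The end of the proof of Proposition \ref{local} is the standard argument for semi-quasihomogeneous maps \cite[\S12]{AGV}, and the contraction by Frobenius behind it is familiar from \cite{Va}. The final projection to $\pi$ follows \cite{YZ1}.

Section 2 recalls the stacks. Section 3 describes $\cI_D$ by divisors on $Y$, and Section 4 computes its length. Section 5 unfolds the period integral, and Section 6 compares the two results.

\section{Setting up the shtuka side}

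For a $\kb$-algebra $R$ write $X_R=X\times_k\mathrm{Spec}\,R$, and similarly for the covers. The symbol $\Fr$ denotes pullback along $\mathrm{id}\times\Fr_R$, where $\Fr_R$ is the $q$-th power map. I identify an $R$-point of a curve with its graph, so $\Fr$ acts on $\kb$-points by the usual Frobenius. The norm of divisors from $Y$ to $Y_3$ is written $\Nm$.

\subsection{The level in the top cover}
Let $d_x=\deg x$. The point $\Fr^{d_x}v_x$ equals $v_x$ if $x\in\Sigma_f$, and $\tau_3v_x$ if $x\in\Sigma_\infty$. Put $v_x^\mu=v_x$ if $\mu_x=1$, and $v_x^\mu=\tau_3v_x$ if $\mu_x=-1$. Define divisors on $Y_{\kb}$ by
\[
C=\sum_{x\in\Sigma}\sum_{j=0}^{d_x-1}\Fr^jv_x^\mu,\qquad B=\sum_{x\in\Sigma_\infty}\mu_xv_x .
\]
Then $C$ has exactly one point above each geometric point of $\Sigma$, and
\begin{equation}\label{CB}
\Nm C=W,\qquad \Fr C=C+\tau_3B-B .
\end{equation}
Put $C_i=p_{i*}C$ and $B_i=p_{i*}B$ for $i=1,2$.

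\subsection{The moduli of shtukas and the cycles}
Three kinds of shtukas occur. In each case a shtuka is a chain of modifications of types $\mu_1,\dots,\mu_r$, together with an isomorphism:
\begin{equation}\label{shtuka}
P_0\dashrightarrow P_1\dashrightarrow\cdots\dashrightarrow P_r,\qquad \AL(P_r)\cong\Fr P_0 .
\end{equation}
Chains and isomorphisms are taken modulo twisting by $\Pic_X$. If $R$ is a finite local $\kb$-algebra, an isomorphism $P\to P'$ modulo $\Pic_X$ is an isomorphism class of pairs consisting of a line bundle $\mathcal N$ on $X_R$ and an isomorphism $P\otimes\mathcal N\cong P'$.

\begin{enumerate}[(a),leftmargin=*]
\item For $\Sht_G$, the objects $P_j$ lie in $\Bun_G(\Sigma)$. They are rank two bundles with a level structure $\cE\supset\cE^-\supset\cE(-\Sigma)$, where $\cE/\cE^-$ is a line bundle on $\Sigma_R$. A modification of type $+1$ or $-1$ is an upper or lower modification of length one at a point of $X(R)$, called the leg, which respects the level structure. For each $x\in\Sigma_\infty$, the operation $\AL$ shifts the periodic lattice chain by one step at the point of $X(\kb)$ below $v_x$. I shift down if $\mu_x=1$ and up if $\mu_x=-1$. Modulo $\Pic_X$ the direction does not matter.

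\item For $\Sht_{T_i}$, $i=1,2$, the objects are line bundles on $Y_{i,R}$. A modification is $\cL_j=\cL_{j-1}(\mu_jy_j)$ with $y_j\in Y_i(R)$, and $\AL(\cL)=\cL(-B_i)$.

\item Let $H_d$ be the stack of level-preserving maps $\varphi:\cE\to\cE'$ whose determinant cuts out a relative divisor of degree $d$ disjoint from $\Sigma$, modulo simultaneous twisting. A modification consists of modifications of $\cE$ and $\cE'$, at the same leg, under which $\varphi$ stays regular and level-preserving. The operation $\AL$ acts on both bundles. Neither changes $\dv\det\varphi$, so on a shtuka this divisor is fixed by Frobenius. The stack of these shtukas is therefore a disjoint union of stacks $\Sht_G(h_D)$, indexed by the effective divisors $D$ of degree $d$ on $X-\Sigma$.
\end{enumerate}

These are the stacks of \cite[\S\S3--4]{YZ2}. There they are also presented as quotients by $\Pic_X(k)$. The presentations agree because Lang's theorem for $\Pic_X$ lets one normalize the line bundle $\mathcal N$ in \eqref{shtuka}.

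Give $\nu_{i*}\cL$ the level structure $\nu_{i*}\cL(-C_i)$. By \eqref{CB}, the operation $\AL$ carries it to $\nu_{i*}\cL(-B_i)$ with the level structure defined by $\Fr C_i$. So pushforward defines maps $\theta_i:\Sht_{T_i}\to\Sht_G$. The Heegner--Drinfeld class $Z_i$ is the class of $\theta_{i*}[\Sht_{T_i}]$. The intersection in Theorem \ref{explicit} is
\[
\cI_D=(\Sht_{T_1}\times\Sht_{T_2})\times_{\Sht_G\times\Sht_G}\Sht_G(h_D).
\]

\subsection{The results that I quote}\label{quoted}
Let $h_D$ be the characteristic function of the image in $G(\A)$ of the matrices which map each of $\OO^2$ and $\OO\oplus\OO(-\Sigma)$ into itself and whose determinant has divisor $D$. The $h_D$ form a basis of the spherical Hecke algebra $\sH$ away from $\Sigma$, which I take with complex coefficients. It is a polynomial algebra in the $h_x$ for $x\notin\Sigma$. The Eisenstein ideal $I_{\Eis}$ is the kernel of
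\[
\sH\longrightarrow\C[\Pic(X)],\qquad h_x\longmapsto[x]+q^{d_x}[-x].
\]

\begin{enumerate}[(F1),leftmargin=*]
\item The stack $\Bun_G(\Sigma)$ is smooth and equidimensional, and the stack of one-step modifications is smooth of relative dimension $2$ over it. The stack $\Sht_G$ is a smooth separated Deligne--Mumford stack of dimension $2r$, locally of finite type. Each $\Sht_{T_i}$ is a smooth proper Deligne--Mumford stack of dimension $r$. See \cite[\S\S3.1, 3.2, 4.1]{YZ2}.

\item The stack $\Sht_G(h_D)$ has dimension $2r$, and its two maps to $\Sht_G$ are proper and representable. Its fundamental class defines the action of $h_D$ on cycles with proper support and on $V$. This makes $V$ an $\sH$-module with self-adjoint Hecke operators. The cycle class map is equivariant and carries the intersection pairing to the cup product. See \cite[\S\S3.3, 3.5]{YZ2}.

\item There is a finite decomposition of $\sH$-modules $V=V_{\Eis}\oplus\bigoplus_\fm V_\fm$. A power of $I_{\Eis}$ kills $V_{\Eis}$. The $\fm$ are maximal ideals not containing $I_{\Eis}$, and a power of $\fm$ kills $V_\fm$. See \cite[Theorems 1.1 and 3.41]{YZ2}.

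\item The $U$-invariant cusp forms have compact support and form a finite-dimensional space $\bigoplus_\pi\pi^U$ \cite{Ha}. The algebra $\sH$ acts on $\pi^U$ by a character $\lambda_\pi$. The ideals $\fm_\pi=\ker\lambda_\pi$ are distinct and do not contain $I_{\Eis}$; see \cite{JS} and \cite[Theorem 1.2]{YZ2}.
\end{enumerate}
By definition, $Z_{i,\pi}$ is the component of $Z_i$ in $V_{\fm_\pi}$.

\section{The intersection in terms of divisors}

In this section and the next, $R$ is a finite local $\kb$-algebra with maximal ideal $\fm_R$. Such rings detect the points of $\cI_D$, their automorphisms and their complete local rings.

\subsection{Maps of bundles and their divisors}
A \emph{triple} $(\cL,\cF,\varphi)$ consists of line bundles $\cL$ on $Y_{1,R}$ and $\cF$ on $Y_{2,R}$, and a generic isomorphism $\varphi:\nu_{1*}\cL\dashrightarrow\nu_{2*}\cF$. Since the covers are \'etale, $\varphi$ is the same as a meromorphic section $\psi$ of $p_1^*\cL^{-1}\otimes p_2^*\cF$. Indeed, \'etale locally on $X_R$ we may split the covers and trivialize the bundles. Then $\varphi$ is a matrix $(\psi_{ij})$ whose entries are the values of $\psi$ on the four sheets of $Y$.

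The sheets $11$ and $22$ lie over one sheet of $Y_3$, and the sheets $12$ and $21$ lie over the other. On these two sheets put
\[
a_1=\frac{\psi_{11}\psi_{22}}{\det\varphi},\qquad a_2=-\frac{\psi_{12}\psi_{21}}{\det\varphi}.
\]
This does not depend on the trivializations or on the numbering of the sheets. It defines a meromorphic function $a$ of trace $1$ on $Y_{3,R}$, the \emph{invariant} of the triple.

Suppose that $a$ lies in $K_3$. It is nonzero, having trace $1$, so it is an invertible meromorphic function. Hence the $\psi_{ij}$ are invertible as well. Thus $\psi$ has a Cartier divisor $\Delta$, the \emph{divisor} of the triple, and
\begin{equation}\label{norm}
\Nm\Delta=\dv a+\nu_3^*\dv\det\varphi .
\end{equation}

\begin{lemma}\label{gerbe}
Let $a\in K_3$ have trace $1$, and let $\Delta$ be a Cartier divisor on $Y_R$ with $\Nm\Delta=\dv a+\nu_3^*D$. Then there is a triple with invariant $a$ and divisor $\Delta$. Modulo $\Pic_X$ it is unique up to a unique isomorphism.
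\end{lemma}

\begin{proof}
I claim that such triples form a $\mathbb G_m$-gerbe on the \'etale site of $X_R$. Work locally, with the covers split. Let $g$ be an equation of $D$, and let $\psi_{ij}$ be equations of $\Delta$ on the four sheets. By the hypothesis on $\Nm\Delta$, we can multiply the $\psi_{ij}$ by units so that
\[
\psi_{11}\psi_{22}=a_1g,\qquad\psi_{12}\psi_{21}=-a_2g .
\]
This matrix has determinant $g$, so it is a solution.

Any other solution has the form $(u_{ij}\psi_{ij})$ with units $u_{ij}$. The equality of invariants gives $u_{11}u_{22}=u_{12}u_{21}$. Hence $u_{ij}=\beta_i/\alpha_j$ for some units $\alpha_j,\beta_i$, and the two solutions differ by a change of trivializations. Such a change fixes the matrix exactly when the four units $\alpha_j,\beta_i$ are equal. This proves the claim.

Now $H^2(X_{\kb},\mathbb G_m)=0$ by Tsen's theorem. Coherent sheaves on a curve have no $H^2$, so filtering by powers of $\fm_R$ gives $H^2(X_R,\mathbb G_m)=0$. The gerbe therefore has a global object. The isomorphisms between two global objects form a $\mathbb G_m$-torsor. So one object is the twist of the other by a line bundle, and this line bundle with its isomorphism is unique up to a unique isomorphism.
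\end{proof}

Let $S$ be a divisor on $Y_R$. Replacing $(\cL,\cF)$ by $(\cL(p_{1*}S),\cF(p_{2*}S))$ and keeping $\varphi$ does not change the invariant. Since $p_i^*p_{i*}S=S+\tau_iS$, it changes the divisor by
\begin{equation}\label{twist}
\Delta\longmapsto\Delta+\tau_2S-\tau_1S .
\end{equation}

\subsection{The scheme $\cI_D$}
\begin{definition}
Let $E$ be an effective divisor on $Y_3$, defined over $k$. An \emph{$E$-walk} over $R$ consists of relative effective divisors $E_0,\dots,E_r$ on $Y_R$ with $\Nm E_j=E$, and points $u_1,\dots,u_r\in Y(R)$, such that
\[
E_j=E_{j-1}+u_j-\tau_3u_j\quad(1\leq j\leq r),\qquad E_r=\Fr E_0 .
\]
\end{definition}

\begin{proposition}\label{walks}
Functorially in $R$, the groupoid $\cI_D(R)$ is equivalent to the set of pairs consisting of an element $a\in\cA_D$ and an $E_a$-walk over $R$.
\end{proposition}

\begin{proof}
Take the fibre product of the descriptions (a), (b), (c). An object of $\cI_D(R)$ is given, modulo $\Pic_X$, by the following data.
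\begin{enumerate}[(i)]
\item Points $v_j=(y_j,z_j)\in Y(R)$ and triples $(\cL_j,\cF_j,\varphi)$ with a common $\varphi$, where $\cL_j=\cL_{j-1}(\mu_jy_j)$ and $\cF_j=\cF_{j-1}(\mu_jz_j)$. For every $j$, the map $\varphi$ is regular and level-preserving, and its determinant has divisor $D$.
\item An isomorphism $(\cL_r(-B_1),\cF_r(-B_2),\varphi)\cong\Fr(\cL_0,\cF_0,\varphi)$ modulo $\Pic_X$.
\end{enumerate}
The isomorphism in (ii) respects the level structures automatically, because on both sides they are defined by $\Fr C$.

The triples have a common invariant $a$, which lies in $H^0(Y_3,\cO(\nu_3^*D))\otimes_kR$. By (ii) it is fixed by Frobenius. The only solutions of $c^q=c$ in the local ring $R$ are the elements of $k$, so $a\in K_3$. Let $\Delta_j$ be the divisor of the $j$-th triple, and put $E_j=\Delta_j-\tau_2C$. By \eqref{norm} and \eqref{CB}, the condition on the determinant says that $\Nm E_j=E_a$. The other conditions are translated by three applications of \eqref{twist}.

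First take $S=-C$. The map $\varphi$ is regular and level-preserving if and only if $\Delta_j\geq0$ and $\Delta_j-\tau_2C+\tau_1C\geq0$. Since $\tau_1C$ and $\tau_2C$ are disjoint, this means $E_j\geq0$. In particular $a\in\cA_D$.

Next take $S=\mu_jv_j$. This gives $E_j=E_{j-1}+u_j-\tau_3u_j$, where $u_j=\tau_2v_j$ if $\mu_j=1$, and $u_j=\tau_1v_j$ if $\mu_j=-1$.

Finally take $S=-B$. By \eqref{CB}, the left side of (ii) has divisor
\[
E_r+\tau_2(C+\tau_3B-B)=E_r+\tau_2\Fr C .
\]
The right side has divisor $\Fr E_0+\tau_2\Fr C$. By Lemma \ref{gerbe}, the isomorphism (ii) exists if and only if $E_r=\Fr E_0$, and it is then unique.

Conversely, let $a\in\cA_D$ and an $E_a$-walk be given. Lemma \ref{gerbe} provides a triple $(\cL_0,\cF_0,\varphi)$ with invariant $a$ and divisor $E_0+\tau_2C$, unique up to a unique isomorphism. The $u_j$ determine the $v_j$, and hence the other triples. The equivalences above show that (i) holds and that there is exactly one isomorphism (ii).
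\end{proof}

In an $E$-walk over $\kb$ the point $u_j$ belongs to $E_j$, because $u_j\neq\tau_3u_j$. So all the data lie above the support of $E$, and there are finitely many walks. Thus $\cI_D$ has finitely many points, none with a nontrivial automorphism, and it is a finite scheme.

\section{Computing the intersection number}

\subsection{The intersection number is a length}
\begin{proposition}\label{CM}
The stack $\Sht_G(h_D)$ is Cohen--Macaulay, and $(Z_1,h_D*Z_2)=\length\cI_D$.
\end{proposition}

\begin{proof}
Say that a stack has \emph{expected dimension} $e$ if it is covered by smooth charts of the following kind: a chart of relative dimension $m$ is the zero locus of some number $c$ of functions on a smooth scheme of dimension $e+m+c$. Suppose that two stacks of expected dimensions $e$ and $e'$ map to a smooth stack of dimension $b$. Then their fibre product has expected dimension $e+e'-b$. In charts, this is the fact that the diagonal of a smooth $n$-dimensional scheme is locally cut out by $n$ equations.

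The map $H_d\to\Bun_G(\Sigma)$ that remembers $\cE'$ is an open part of the Quot scheme of length $d$ quotients of $\cE'$. It is smooth of relative dimension $2d$, because $\mathrm{Ext}^1$ from a vector bundle to a torsion sheaf vanishes. So $H_d$ is smooth, of dimension $b$, say.

The stack of one-step modifications in $H_d$ has expected dimension $b+2$. To see this, cover it by two open sets. Where the leg avoids $\dv\det\varphi$, a modification is determined by an arbitrary modification of $\cE'$, and (F1) applies. Where the leg $x$ avoids $\Sigma$, a modification is given by $x$ and two lines $\ell\subset\cE|_x$ and $\ell'\subset\cE'|_x$. These are three smooth parameters, subject to the single equation $\varphi(\ell)\subset\ell'$.

Taking fibre products over $H_d$, the stack of chains has expected dimension $b+2r$. The stack of shtukas is its fibre product with $(\mathrm{id},\Fr):H_d\to H_d\times H_d$, and so has expected dimension $2r$. By (F2) this is the actual dimension of $\Sht_G(h_D)$. Hence $\Sht_G(h_D)$ is a local complete intersection, and in particular Cohen--Macaulay.

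By (F2), the number $(Z_1,h_D*Z_2)$ is the degree of the refined pullback of the diagonal of $\Sht_G^2$ along
\[
\Sht_{T_1}\times\Sht_{T_2}\times\Sht_G(h_D)\longrightarrow\Sht_G^2\times\Sht_G^2 .
\]
The source is Cohen--Macaulay of pure dimension $4r$. The preimage $\cI_D$ of the diagonal is finite and is \'etale locally cut out by $4r$ equations. These equations therefore form a regular sequence, and the intersection multiplicities are the lengths \cite[\S6.2, Proposition 7.1]{Fu}.
\end{proof}

\subsection{The length at one point}
\begin{proposition}\label{local}
Let $\omega=(E_j,u_j)$ be an $E$-walk over $\kb$. Its deformations are represented by a local $\kb$-algebra of dimension
\[
m(\omega)=\prod_{j=1}^r\mult_{u_j}(E_j).
\]
\end{proposition}

\begin{proof}
In a deformation, the conditions $\Nm E_j=E$ follow from the others. Indeed, the others make $\Nm E_j$ independent of $j$ and fixed by Frobenius, and the Frobenius fixed scheme of a symmetric power of $Y_3$ is reduced.

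Choose $t\in K_3$ which is a uniformizer at every point of $E$. It is a local coordinate at each point $v\in Y(\kb)$ above $E$. It is also $\tau_3$-invariant and defined over $k$. By Weierstrass preparation, a deformation of $E_j$ over $R$ is a family of monic polynomials $f_{j,v}\in R[t]$ with $f_{j,v}\equiv t^{\mult_v(E_j)}\pmod{\fm_R}$. A deformation of $u_j$ is given by its coordinate $\epsilon_j\in\fm_R$. The equation $E_j=E_{j-1}+u_j-\tau_3u_j$ says that $\epsilon_j$ is a root of $f_{j,u_j}$, that
\begin{equation}\label{step}
f_{j-1,u_j}=\frac{f_{j,u_j}}{t-\epsilon_j},\qquad f_{j-1,\tau_3u_j}=(t-\epsilon_j)f_{j,\tau_3u_j},
\end{equation}
and that $f_{j-1,v}=f_{j,v}$ at the other points $v$.

Leave out the equation $E_r=\Fr E_0$ for the moment. Take the non-leading coefficients $c_1,\dots,c_n$ of all the $f_{r,v}$ as indeterminates. Grade $\Lambda=\kb[c_1,\dots,c_n]$ so that each $f_{r,v}$ is homogeneous when $t$ has degree $1$. For $j=r,r-1,\dots,1$ in turn, adjoin a root $\epsilon_j$ of $f_{j,u_j}$, give it degree $1$, and define the $f_{j-1,v}$ by \eqref{step}. All the polynomials stay monic and homogeneous, and the $j$-th extension is free of rank $\mult_{u_j}(E_j)$. The result is a graded algebra $Q$ with $Q_0=\kb$. It is free over $\Lambda$ on homogeneous elements $b_1,\dots,b_{m(\omega)}$. Its completion $\widehat Q=\prod_{e\geq0}Q_e$ pro-represents the deformations of the chain.

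The equation $E_r=\Fr E_0$ says that $f_{r,\Fr v}$ is obtained from $f_{0,v}$ by raising the coefficients to the $q$-th power. These two polynomials have the same degree. So the remaining equations are
\[
g_i:=c_i-(c_i')^q=0\qquad(1\leq i\leq n),
\]
where $c_i'\in Q$ is homogeneous of the same positive degree as $c_i$. In particular, the term of lowest degree in $g_i$ is $c_i$.

It follows that the lowest term of $b_lg_1^{\alpha_1}\cdots g_n^{\alpha_n}$ is $b_lc_1^{\alpha_1}\cdots c_n^{\alpha_n}$. These lowest terms form a homogeneous $\kb$-basis of $Q$. Solving degree by degree, every element of $\widehat Q$ is uniquely a formal linear combination of the elements $b_lg_1^{\alpha_1}\cdots g_n^{\alpha_n}$. In other words, $\widehat Q$ is free over $\kb[[g_1,\dots,g_n]]$ with basis $(b_l)$. Hence $\widehat Q/(g_1,\dots,g_n)$ has dimension $m(\omega)$.
\end{proof}

\subsection{Adding up the lengths}
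\begin{proposition}\label{sum}
The sum of $m(\omega)$ over all $E$-walks over $\kb$ is
\[
\sum_{0\leq M\leq E}\eta(M)(\deg E-2\deg M)^r,
\]
where $M$ runs through divisors defined over $k$.
\end{proposition}

\begin{proof}
Consider the polynomial ring over $\Q$ in variables $e_v$ indexed by $v\in Y(\kb)$. Its monomials $e^S$ are indexed by the effective divisors $S$ on $Y_{\kb}$. Let $\partial$ be the derivation with $\partial e_v=e_{\tau_3v}$, and let $\Phi$ be the automorphism with $\Phi e_v=e_{\Fr v}$. Both preserve the finite-dimensional span of the $e^S$ with $\Nm S=E$. We have
\[
\partial e^S=\sum_u\mult_u(S)\,e^{S-u+\tau_3u}.
\]
So the coefficient of $e^{E_0}$ in $\partial^r\Phi\,e^{E_0}=\partial^re^{\Fr E_0}$ is the sum of $m(\omega)$ over the walks that start at $E_0$. The sum in the proposition is therefore the trace of $\partial^r\Phi$ on this span.

Now change basis. For each $w\in Y_3(\kb)$ choose a point $v$ above it, and put $e_w^\pm=e_v\pm e_{\tau_3v}$. Then $\partial e_w^\pm=\pm e_w^\pm$. The span has the basis
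\[
(e^-)^M(e^+)^{E-M},\qquad 0\leq M\leq E\ \text{ on }Y_{3,\kb},
\]
and $\partial$ multiplies this vector by $\deg E-2\deg M$.

We have $\Phi e_w^+=e_{\Fr w}^+$ and $\Phi e_w^-=\pm e_{\Fr w}^-$. So $\Phi$ permutes the basis up to sign, and only the $M$ defined over $k$ contribute to the trace. The product of the signs along the Frobenius orbit of $w$ is $+1$ if going once round the orbit fixes $v$, and $-1$ if it takes $v$ to $\tau_3v$. This is the value of $\eta$ at the corresponding closed point. Hence the diagonal entry of $\Phi$ at $M$ is $\eta(M)$.
\end{proof}

Theorem \ref{explicit} follows from Propositions \ref{walks}, \ref{CM}, \ref{local} and \ref{sum}. Corollary \ref{disjoint} follows from it, because $\deg E_a=2\deg D-N$ and $\Sht_G(h_0)$ is the diagonal.

\begin{remark}\label{example}
Let $r=1$ and $E=(2n+1)w$, where $w$ is an inert point of degree one. There are two walks, each of length $n+1$. This agrees with
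\[
\sum_{j=0}^{2n+1}(-1)^j(2n+1-2j)=2n+2 .
\]
The opposite eigenvalue $2\deg M-\deg E$, which is the one recorded in \cite[\S6.1]{Li}, would give a negative number. This accounts for the sign in Remark \ref{sign}.
\end{remark}

\section{The analytic side}

\subsection{The period as a function on bundles}
Choose an $F$-linear isomorphism $\rho:F^2\to K_3$. Let $\OO_3$ be the integral adeles of $K_3$. Choose $g_*\in GL_2(\A)$ such that $\rho g_*$ carries the chain $\OO^2\supset\OO\oplus\OO(-\Sigma)$ to $\OO_3\supset\OO_3(-W')$. Put $\iota(t)=\rho^{-1}t\rho g_*$, so that $\phi_3(t)=\phi(\iota(t))$. Define
\[
\Theta(g)=\int_{[T_3]}\sum_{\gamma\in G(F)}1_U\big(g^{-1}\gamma\,\iota(t)\big)\,\eta(t)\,dt .
\]
Since $[T_3]$ is compact, $\Theta$ is a finitely supported function on $G(F)\backslash G(\A)/U$. Unfolding gives
\begin{equation}\label{theta}
\langle\Theta,\phi\rangle=\sP_{3,\eta}(\overline{\phi_3})
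\end{equation}
for every $U$-invariant cusp form $\phi$.

For $f\in\sH$, the function $(f*\Theta)(g)=\int_{G(\A)}f(y)\Theta(gy)\,dy$ is again finitely supported. It is given by the formula for $\Theta$ with $f$ in place of $1_U$. Put
\[
\mathbb J(f,s)=\int_{[A]}(f*\Theta)(t_0)\,|t_0|^{2s}\,dt_0 .
\]
This is a finite sum, because $\deg\cL_1-\deg\cL_2$ is bounded when $\cL_1\oplus\cL_2$ stays in a finite set of bundles modulo twisting.

\subsection{The orbital integrals}
\begin{proposition}\label{orbital}
For every effective divisor $D$ on $X-\Sigma$,
\[
q^{Ns}\,\mathbb J(h_D,s)=\sum_{a\in\cA_D}\ \sum_{0\leq M\leq E_a}\eta(M)\,q^{(2\deg M-\deg E_a)s}.
\]
\end{proposition}

\begin{proof}
For $\gamma\in GL_2(F)$, the map $\gamma\rho^{-1}:K_3\to F^2$ has the form $u\mapsto(\Tr\alpha u,\Tr\beta u)$, where $\alpha,\beta\in K_3$ are independent over $F$. It follows that $A(F)\times T_3(F)$ acts freely on $G(F)$, and that the orbits are indexed by $\beta/\alpha\in(K_3-F)/F^\times$. Fix $\delta\in K_3^\times$ with $\delta^\sigma=-\delta$. Then $F=\{\beta:\Tr(\beta/\delta)=0\}$. So every orbit has exactly one representative $\gamma_a$ with
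\[
(\alpha,\beta)=(1,\delta a^\sigma),\qquad\Tr a=1 .
\]
Therefore
\[
\mathbb J(h_D,s)=\sum_{\Tr a=1}\int_{A(\A)\times T_3(\A)}h_D\big(t_0^{-1}\gamma_a\,\iota(t)\big)\,|t_0|^{2s}\eta(t)\,dt_0\,dt .
\]

Write $t_0=\diag(1,t_2)$ and put $M_2=\dv t_2$. Lift $t$ to an idele of $K_3$, with divisor $M$. The integrand is nonzero exactly when some lift has the following two properties.
\begin{enumerate}[(i)]
\item The generic map $\gamma_a\rho^{-1}:\nu_{3*}\cO(-M)\dashrightarrow\cO\oplus\cO(-M_2)$ has determinant with divisor $D$.
\item It is regular, and it sends $\nu_{3*}\cO(-M-W')$ into $\cO\oplus\cO(-M_2-\Sigma)$.
\end{enumerate}
Property (i) singles out at most one $M$ in each class modulo $\nu_3^*\Div(X)$. So the integral is the sum of $\eta(M)q^{2s\deg M_2}$ over the pairs $(M,M_2)$ that satisfy (i) and (ii).

After pullback to $Y_3$ the map has matrix $\left(\begin{smallmatrix}1&1\\ \delta a^\sigma&-\delta a\end{smallmatrix}\right)$, with determinant $-\delta$. Thus (i) reads
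\[
\nu_3^*M_2=\dv\delta+M+\sigma M-\nu_3^*D .
\]
The right side is $\sigma$-invariant and $\nu_3$ is \'etale. So for each $M$ there is exactly one solution $M_2$, and $\deg M_2=\deg M-\deg D$.

Condition (ii) on the first coordinate says that $M\geq0$. Since $\nu_3^*\Sigma=W+W'$, on the second coordinate it says that $\dv(\delta a^\sigma)+M-\nu_3^*M_2\geq W$. By (i), this is $\sigma(\dv a+\nu_3^*D-M)\geq W$, that is, $M\leq E_a$. Finally, $N+2\deg M_2=2\deg M-\deg E_a$.
\end{proof}

\subsection{The Eisenstein ideal}
\begin{lemma}\label{cusp}
If $f\in I_{\Eis}$, then $f*\Theta$ is a cusp form.
\end{lemma}

\begin{proof}
Let $c$ be the constant term of $\Theta$ along the upper unipotent subgroup. The constant term of $f*\Theta$ is $f*c$. By the Iwasawa and Bruhat decompositions, every element of $G(\A)$ has the form $n\,t_0\,\varsigma\,u$. Here $n$ is upper unipotent, $t_0\in A(\A)$, $u\in U$, and $\varsigma$ is a permutation matrix at the places of $\Sigma$ and trivial elsewhere. Since $\varsigma$ normalizes $A(\OO)\subset U$, the function $c$ is left invariant under $A(F)A(\OO)$.

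So $\Pic(X)$ acts on such functions. Let $[x]$ act by left translation by $\diag(\varpi_x^{-1},1)$, where $\varpi_x$ is a uniformizer. For $x\notin\Sigma$, the $q^{d_x}+1$ cosets in $h_x$ have representatives $\left(\begin{smallmatrix}1&0\\0&\varpi_x\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}\varpi_x&b\\0&1\end{smallmatrix}\right)$. Evaluating at $t_0\varsigma$ shows that $h_x$ acts as $[x]+q^{d_x}[-x]$. Hence $I_{\Eis}$ kills $c$.
\end{proof}

\section{Conclusions}

\subsection{Comparison of the two sides}
\begin{proposition}\label{compare}
For every $f\in\sH$,
\[
(Z_1,f*Z_2)=(-\log q)^{-r}\Big(\frac d{ds}\Big)^r\Big|_{s=0}\big(q^{Ns}\,\mathbb J(f,s)\big).
\]
\end{proposition}

\begin{proof}
By linearity we may take $f=h_D$. Differentiating Proposition \ref{orbital} gives the sum in Theorem \ref{explicit}, term by term.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
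Consider $I_{\Eis}$ together with the finitely many maximal ideals other than $\fm_\pi$ that occur in (F3) or (F4). Each of these ideals is comaximal with $\fm_\pi$. For any $e\geq1$, the Chinese remainder theorem gives an $f\in\sH$ which lies in the $e$-th power of each of them and satisfies $f\equiv1\pmod{\fm_\pi^e}$.

For large $e$, this $f$ acts on $V$ as the projector onto $V_{\fm_\pi}$. Since $f$ is self-adjoint,
\[
(Z_1,f*Z_2)=(f*Z_1,f*Z_2)=(Z_{1,\pi},Z_{2,\pi}).
\]

By Lemma \ref{cusp}, the function $f*\Theta$ is a cusp form. The $h_D$ are self-adjoint for the Petersson product, and their eigenvalues on cusp forms are therefore real. So for a cuspidal $\pi'$ and $\phi\in\pi'^U$, formula \eqref{theta} gives
\[
\langle f*\Theta,\phi\rangle=\lambda_{\pi'}(f)\,\sP_{3,\eta}(\overline{\phi_3}).
\]
Here $\lambda_{\pi'}(f)$ is $1$ for $\pi'=\pi$ and $0$ otherwise. With $\phi$ running through an orthogonal basis of $\pi^U$, it follows that
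\[
f*\Theta=\sum_\phi\frac{\sP_{3,\eta}(\overline{\phi_3})}{\langle\phi,\phi\rangle}\,\phi,
\qquad
\mathbb J(f,s)=\sum_\phi\frac{\sP_0(\phi,s)\,\sP_{3,\eta}(\overline{\phi_3})}{\langle\phi,\phi\rangle}.
\]
Proposition \ref{compare}, applied to this $f$, is the theorem. \qed

\end{document}
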